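# Covering a Simple Polygon with Geodesic Unit Balls: A Lattice Suffices for the Interior

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the problem of splitting a simple polygon with $n$ vertices into few pieces of geodesic radius at most 1. Browne and Kasthurirangan gave a 9-approximation that runs in $\widetilde O(\mathrm{opt}^3\cdot n^2)$ time and fills the interior greedily while tracking the uncovered region. We give a shorter proof of their theorem. After one pass along the boundary, it is enough to add the points of a shifted lattice, so no geodesic ball and no uncovered region is ever constructed. The running time drops to $\widetilde O(\mathrm{opt}\cdot n)$. For partitions into pieces of unit geodesic diameter, the same idea lowers their factor from 15 to 11.

## 1 Introduction

How many facilities must be placed in a region so that nobody has to walk more than a unit distance to reach one? In the open plane, the natural solution is a triangular lattice. Inside a polygon a lattice fails, because a wall may separate a point from the lattice point nearest to it. We show that a greedy cover of the boundary, with one extra center per step, already repairs every such failure.

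This is the *radius* problem. Rabanca and Vigan [11] found a 2-approximation for covering only the boundary of a simple polygon. Chepoi, Estellon and Naves [6] proved that the covering number of the whole polygon is at most 19 times its packing number. Browne and Kasthurirangan [5] then gave a 9-approximation algorithm, answering a question of Abrahamsen and Rasmussen [1].

In the *diameter* problem, any two points of a piece must be within unit distance. The partition version was approximated within a factor of 72 in [1] and a factor of 15 in [5].

### 1.1 Preliminaries

Let $P$ be a simple polygon with $n$ vertices. We write $\pi(p,q)$ for the shortest path from $p$ to $q$ in $P$, $d(p,q)$ for its length, and $B(c)=\{p\in P: d(c,p)\le 1\}$ for the unit ball around $c$. Distances are geodesic unless called Euclidean. A set is *geodesically convex* if it contains $\pi(p,q)$ whenever it contains $p$ and $q$. The counterclockwise boundary interval from $s$ to $t$ is $\partial P[s,t]$.

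A region $Q\subseteq P$ is a *small GR-piece* if one of its points is joined to all the others by paths in $Q$ of length at most 1. It is a *small GD-piece* if any two of its points are so joined. A *cover* is a family of pieces with union $P$, and a *partition* is a cover whose pieces have disjoint interiors. As in the output of the algorithms of [5], pieces may have curved sides and may be degenerate.

We use three standard facts. The first is a form of the Jordan curve theorem.

**Fact 1.1.** Every path in $P$ from a point of $\partial P[s,t]$ to a point of $\partial P\setminus\partial P[s,t]$ meets every path in $P$ from $s$ to $t$.

**Fact 1.2** ([10]; see also [6]). In $P$, shortest paths are unique, locally shortest paths are shortest, and geodesic balls are geodesically convex.

**Fact 1.3** ([3, 2]). Given $m$ points in $P$, we can compute in $\widetilde O(n+m)$ time

- (a) the center and radius of the smallest geodesic ball containing them, and
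- (b) their geodesic Voronoi diagram, which has complexity $O(n+m)$.

Here $\widetilde O$ suppresses logarithmic factors. We work in the real RAM, and the general-position assumptions of [2, 3] are met in the usual way, by symbolic perturbation.

### 1.2 Overview of results

Our main purpose is a simple proof of the following theorem, which implies Theorem 1.3 of [5].

**Theorem 1.4.** Let $\mathrm{opt}$ be the minimum size of a small GR-cover of a simple polygon $P$ with $n$ vertices. A small GR-partition of $P$ with at most $9\cdot\mathrm{opt}$ pieces can be computed deterministically in $\widetilde O(\mathrm{opt}\cdot n)$ time.

Every partition is a cover, so this is a 9-approximation for both problems.

Several ingredients come from earlier work. The greedy walk along the boundary and its factor of 2 are from [11, 1]. The extra center at each stop of the walk, the observation that these centers cover points near the boundary, and the use of Voronoi cells are from [5]. Averaging over shifts of a lattice goes back to Blichfeldt [4]; see [9] for its use in covering by Euclidean disks. A square grid and an area bound also appear in [1], where the grid cells cut by boundary pieces need separate treatment.

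What is new is that lattice points can replace the entire interior phase of [5]. This removes the reduction from geodesic to Euclidean distances, the five-point packing bound, the construction of geodesic balls, the maintenance of their arrangement, and the search for an uncovered point. The lattice also leaves enough slack to replace $\partial P$ by a finite sample, so the procedure of [11] for finding exactly maximal intervals is not needed either.

Section 4, which is not needed for Theorem 1.4, applies the same method to the diameter problem.

**Theorem 1.5.** Let $\mathrm{opt}$ be the minimum size of a small GD-partition of a simple polygon $P$ with $n$ vertices. A small GD-partition of $P$ with at most $11\cdot\mathrm{opt}$ pieces can be computed in $\widetilde O(\mathrm{opt}^2\cdot n^2)$ time.

## 2 From Small GR-Covers to Small GR-Partitions

Given a finite list of centers in $P$, assign each point of $P$ to its nearest center, with ties going to the earliest in the list. The points assigned to $c$ form the *Voronoi cell* of $c$. Distinct cells are disjoint.

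**Observation 2.1.** If $x$ lies in the cell of $c$, then so does $\pi(c,x)$. Hence, if the unit balls around the centers cover $P$, the cells form a small GR-partition.

*Proof.* Let $y\in\pi(c,x)$. For every center $c'$, the triangle inequality gives
$$d(c',x)-d(c,x)\le d(c',y)-d(c,y).$$
So a center that is preferred to $c$ at $y$ would also be preferred to $c$ at $x$. ∎

## 3 Approximation Algorithm for Small GR-Cover and Partition

We place two centers for each of at most $2\cdot\mathrm{opt}$ boundary runs (Lemma 3.1) and add at most $5\cdot\mathrm{opt}$ lattice points (Lemma 3.2). Lemma 3.3 shows that these centers suffice. For the analysis, fix $\mathrm{opt}$ unit balls that cover $P$, and call their centers *optimal*. Set
$$\varepsilon=0.01,\qquad w=0.495,\qquad\text{so that } 2w+\varepsilon=1 .$$

### 3.1 Algorithm description

Divide each edge of $P$ into the fewest equal parts of length at most $\varepsilon$. The vertices and division points, in counterclockwise order, are the *samples* $v_1,\dots,v_m$. Let $\Lambda_0$ be a triangular lattice whose Euclidean Voronoi cells are regular hexagons of circumradius $w$. The finer lattice $\frac1{100}\Lambda_0$ is a disjoint union of $10^4$ translates of $\Lambda_0$.

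> **Algorithm** RunsAndLattice
>
> 1. Cut $v_1,\dots,v_m$ into *runs* $R_1,\dots,R_k$ by repeatedly removing the longest prefix that fits in a unit ball. Let $B(c_j)$ be such a ball for $R_j$, and let $s_j$ be the first sample of $R_j$.
> 2. Among the $10^4$ translates of $\Lambda_0$, let $\Lambda$ be one with the fewest points in $P$.
> 3. Return the Voronoi cells of $C=\{c_1,s_1,\dots,c_k,s_k\}\cup(\Lambda\cap P)$.

The first lemma is a discrete version of the bound in [11, 1]. Its counting step is the classical one for Davenport–Schinzel sequences of order 2 [7].

**Lemma 3.1.** $k\le 2\cdot\mathrm{opt}-1$.

*Proof.* Color each sample by the Voronoi cell of the optimal centers that contains it. Each color class fits in a unit ball. The cells are disjoint and path-connected, so by Fact 1.1 no two colors occur in the pattern $a\dots b\dots a\dots b$.

Call $i<m$ a *change* if $v_i$ and $v_{i+1}$ have different colors. At a change, $v_i$ is the last sample of its color or $v_{i+1}$ is the first of its color, since otherwise the forbidden pattern occurs. Each color has one last and one first sample, and neither $v_m$ (as a last) nor $v_1$ (as a first) is used in this way. So there are at most $2\cdot\mathrm{opt}-2$ changes.

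For $j<k$, the set $R_j\cup\{s_{j+1}\}$ is not monochromatic, by the maximality of $R_j$. So there is a change $i$ with $v_i\in R_j$, and $k-1\le 2\cdot\mathrm{opt}-2$. ∎

**Lemma 3.2.** $|\Lambda\cap P|\le 5\cdot\mathrm{opt}$.

*Proof.* A hexagon of $\Lambda_0$ has area $A=\frac{3\sqrt3}{2}w^2>0.636$. A hexagon of the finer lattice has area $A/10^4$ and circumradius below $0.005$. At least $10^4\,|\Lambda\cap P|$ of these small hexagons are centered in $P$, and each of those lies in the Euclidean disk of radius $1.005$ around some optimal center. Comparing areas,
$$|\Lambda\cap P|\le\frac{\pi\cdot 1.005^2}{A}\cdot\mathrm{opt}\le\frac{3.18}{0.636}\cdot\mathrm{opt}=5\cdot\mathrm{opt}.\qquad∎$$

Let $t_j$ be the last sample of $R_j$, and put $s_{k+1}=s_1$. The boundary of $P$ consists of the intervals $I_j=\partial P[s_j,t_j]$ and the *gaps* $\overline{t_js_{j+1}}$, which have length at most $\varepsilon$. Consecutive samples are joined by segments in $P$, so $I_j\subseteq B(c_j)$ by convexity.

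**Lemma 3.3.** Every point $x\in P$ is within distance 1 of a point of $C$.

*Proof.* Walk straight from $x$ to a point of $\Lambda$ at Euclidean distance at most $w$. If the walk stays in $P$, we are done. Otherwise, let $y$ be its first point on $\partial P$. If $y$ lies in a gap, then $x$ is within $w+\varepsilon$ of some $s_j$. So let $y\in I_j$. We may assume that $d(c_j,x)>1$. Then $x\ne y$, so $x$ is interior to $P$.

Extend the last segment of $\pi(c_j,x)$ beyond $x$ until it hits $\partial P$, at a point $z$. The extended path is locally shortest, hence shortest, so $\overline{xz}$ is disjoint from $B(c_j)$. In particular, $z\notin I_j$. By Fact 1.1, the path $\overline{yx}\cup\overline{xz}$ meets $\pi(s_j,c_j)\cup\pi(c_j,t_j)$ at some point $u$. As $u\in B(c_j)$, it lies on $\overline{yx}$.

Thus $d(x,u)\le w$, and so $d(c_j,u)>1-w$. Since $u$ lies on a shortest path of length at most 1 from $c_j$ to $s_j$ or $t_j$, it is within $w$ of that endpoint. Therefore $x$ is within $2w+\varepsilon=1$ of $s_j$ or $s_{j+1}$. ∎

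### 3.2 Runtime analysis

**Lemma 3.4.** RunsAndLattice takes $\widetilde O(\mathrm{opt}\cdot n)$ time.

*Proof.* The polygon is connected and covered by $\mathrm{opt}$ unit balls, so its Euclidean diameter is at most $2\cdot\mathrm{opt}$. Hence $m=O(\mathrm{opt}\cdot n)$.

In Step 1, find the length of $R_j$ by doubling and binary search. This uses Fact 1.3(a) $O(\log m)$ times, on at most $2|R_j|$ samples each time. The total over all runs is $\widetilde O(kn+m)$, and $k<2\cdot\mathrm{opt}$.

In Step 2, only $O(\mathrm{opt})$ rows of the finer lattice meet $P$. For each row, sort its crossings with $\partial P$ in $\widetilde O(n)$ time and list its lattice points in $P$. By the area bound in the proof of Lemma 3.2, $O(\mathrm{opt})$ points are listed in all.

Step 3 takes $\widetilde O(n+\mathrm{opt})$ time by Fact 1.3(b). ∎

*Proof of Theorem 1.4.* The output is a small GR-partition by Lemma 3.3 and Observation 2.1. By Lemmas 3.1 and 3.2, it has at most $2k+|\Lambda\cap P|\le 9\cdot\mathrm{opt}$ pieces. Lemma 3.4 gives the running time. ∎

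## 4 Approximation Algorithm for Small GD-Partition

In this section, $\mathrm{opt}$ is the size of an optimal small GD-partition. As in [1], degenerate pieces of that partition may not cross: an arbitrarily small perturbation turns it into a partition into topological disks. To keep our constants, we rescale so that pieces may have diameter 2.

We cut off one piece per run, as in [1], and place centers along the cuts, as in [5]. The lattice again takes care of the rest.

### 4.1 Algorithm description

Run Steps 1 and 2, where a run is now a longest prefix whose samples have pairwise distances at most 2. Define $s_j$, $t_j$, $I_j$ and the gaps as before.

**Lemma 4.1.** $k\le 2\cdot\mathrm{opt}-1$ and $|\Lambda\cap P|\le5\cdot\mathrm{opt}$.

*Proof.* Color each sample by the optimal piece that contains a short stretch of $\partial P$ starting at it. If there are degenerate pieces, do this after a perturbation so small that each sample lies in the original piece of its color. Each color class has diameter at most 2. Two stretches of one color can be joined through the interior of their piece, so Fact 1.1 excludes the pattern $a\dots b\dots a\dots b$. The count in Lemma 3.1 now applies unchanged.

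The Euclidean $0.005$-neighborhood of an optimal piece has Euclidean diameter at most $2.01$. By the isodiametric inequality, its area is at most $\pi\cdot1.005^2$. These neighborhoods can therefore replace the disks in Lemma 3.2. ∎

Call $\lambda_j=\pi(s_j,t_j)$ the *lid* of $R_j$. Let the *pocket* $Q_j$ be the union of $\lambda_j$ with the components of $P\setminus\lambda_j$ that meet $I_j$. Let $H_j$ be the union of $\lambda_j$ with the other components, and put $P'=\bigcap_j H_j$.

**Lemma 4.2.** The pockets have geodesic diameter at most 2, and together with $P'$ they partition $P$. The region $P'$ is geodesically convex, contains the lids and gaps, and has its boundary in their union.

*Proof.* Both $Q_j$ and $H_j$ are geodesically convex, because a shortest path that meets $\lambda_j$ twice follows it in between. By Fact 1.1, $\partial P\setminus I_j\subseteq H_j$, and so $\partial Q_j\subseteq I_j\cup\lambda_j$. Every point of $Q_j$ lies on a segment in $Q_j$ with both ends on $\partial Q_j$. Hence *every geodesically convex set that contains $R_j$ contains $Q_j$.*

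In particular, the ball of radius 2 around any sample of $R_j$ contains $Q_j$. So the ball of radius 2 around any point of $Q_j$ contains $R_j$, and therefore $Q_j$. This bounds the diameter.

Likewise, $H_j$ contains $Q_i$ for all $i\ne j$. So the pockets and $P'$ partition $P$, and $P'$ contains all lids and gaps. It is an intersection of geodesically convex sets. Finally, a point of $P'$ on no lid or gap is interior to $P$, hence to every $H_j$, and so to $P'$. ∎

Let $C'\subseteq P'$ consist of $\Lambda\cap P'$, the points $s_j$, and the midpoints of the paths $\lambda_j\cup\overline{t_js_{j+1}}$. The algorithm returns the pockets, together with the Voronoi cells of $C'$ intersected with $P'$.

**Lemma 4.3.** The output is a partition of $P$ into pieces of geodesic diameter at most 2.

*Proof.* Each path $\lambda_j\cup\overline{t_js_{j+1}}$ has length at most $2+\varepsilon$, so its points are within $(2+\varepsilon)/4$ of $C'$. From $x\in P'$, walk straight to a point of $\Lambda$ at Euclidean distance at most $w$. The walk either stays in $P'$ or first reaches a lid or a gap. In both cases, $x$ is within $w+(2+\varepsilon)/4<1$ of $C'$.

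By Observation 2.1 and the convexity of $P'$, each clipped cell therefore has radius at most 1, and so diameter at most 2. Lemma 4.2 handles the pockets. ∎

### 4.2 Runtime analysis

After $\widetilde O(n)$ preprocessing, a distance in $P$ can be found in $O(\log n)$ time and a shortest path in $O(n)$ time [8].

*Proof of Theorem 1.5.* By Lemmas 4.1 and 4.3, the output is a valid partition with at most $3k+|\Lambda\cap P|\le 11\cdot\mathrm{opt}$ pieces.

As before, $m=O(\mathrm{opt}\cdot n)$, and we find the runs by testing all pairs of samples. The lids and gaps have $O(\mathrm{opt}\cdot n)$ edges in total. We test each of these edges against the $O(\mathrm{opt})$ points of $\Lambda\cap P$ to find $C'$, and against the $O(n+\mathrm{opt})$ arcs of the Voronoi diagram to clip the cells. Every step takes $\widetilde O(\mathrm{opt}^2\cdot n^2)$ time. ∎

## 5 Open Questions

The factor 9 is not the limit of area arguments. The interior centers chosen in [5] are at Euclidean distance more than 1 from each other and more than $\frac12$ from $\partial P$. The disks of radius $\frac12$ around them are thus disjoint subsets of $P$, whose area is at most $\pi\cdot\mathrm{opt}$. So there are at most $4\cdot\mathrm{opt}$ of them, and the slower algorithm of [5] is in fact an 8-approximation. Is there an approximation scheme?

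It is asked in [5] whether small GD-*covers* can be approximated. By [6, Proposition 2 and the proof of Corollary 1], every compact subset of $P$ of geodesic diameter at most 1 is covered by three geodesic balls of radius $\frac12$. Running our algorithm with radius $\frac12$ therefore gives a 27-approximation. We do not know whether the factor 11 extends to covers, since Lemma 4.1 uses the disjointness of the optimal pieces.

Finally, Fact 1.1 fails in polygons with holes, and it would be interesting to find a substitute for it there.
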